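\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{satz}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Sharp Comparison Inequalities for Random Points\\
in a Convex Body and on its Boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize {\bf Abstract.}
The Zaporozhets--Tarasov conjecture, recently disproved for $n\geq 3$, asserted
that two random points in a convex body in $\R^n$ are on average no farther apart
than two random points on its boundary. We prove that it holds up to the factor
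$2n/(n+1)<2$. This follows from a comparison in the convex order: after centering,
every one-dimensional marginal of the boundary measure lies between the
corresponding marginal of the volume measure dilated by $(n+1)/(2n)$ and by $2$.
These two dilation factors are optimal in every dimension. Further consequences
are inequalities for random simplices and a sharp planar Hermite--Hadamard
inequality.
\end{quote}

\section{Introduction}

The \emph{Hermite--Hadamard inequality} says that the average of a convex function
over an interval is at most its average over the two endpoints. In this sense a
random boundary point of an interval is more spread out than a random interior
point. To ask the same question in dimension $n\geq 2$, let $K\subseteq\R^n$ be a
convex body (a compact convex set with non-empty interior). Throughout,
$X,X',X_0,X_1,\dots$ are uniformly distributed in $K$ and $Y,Y',Y_0,Y_1,\dots$ are
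distributed on $\partial K$ according to normalized surface area. All these points
are independent. The \emph{mean distances} of $K$ and $\partial K$ are
\[\Delta(K)=\E\|X-X'\|\qquad\mbox{and}\qquad \Delta(\partial K)=\E\|Y-Y'\|.\]
Sharp bounds for $\Delta(K)$ in terms of the mean width $w(K)$ were found by Bonnet,
Gusakova, Th\"ale and Zaporozhets \cite{BGTZ}. The \emph{Zaporozhets--Tarasov
conjecture} (see \cite{Lotnikov,Shen}, also for its planar case) predicted that
\begin{equation}\label{ZT}
\Delta(K)\leq\Delta(\partial K).
\end{equation}
For a special class of bodies, Tokmachev \cite{Tokmachev} approached (\ref{ZT}) by
comparing the marginals of $X$ and $Y$ in the convex order. In general, however,
long thin bodies provide counterexamples.

\medskip
\noindent{\bf Theorem} (Shen \cite{Shen})
\emph{Inequality (\ref{ZT}) fails in every dimension $n\geq 3$.}
\medskip

This leaves two questions. Does (\ref{ZT}) hold up to a factor that is independent
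of the dimension? And by how much must $X$ be contracted so that the comparison of
marginals holds for \emph{every} convex body? The closest general result that we
know comes from work on higher-dimensional Hermite--Hadamard inequalities (see
\cite{Steinerberger,Larson}).

\medskip
\noindent{\bf Theorem} (Larson \cite{Larson})
\emph{If $\varphi$ is continuous and non-negative on $K$ and subharmonic in its
interior, then $\E\varphi(X)\leq n\,\E\varphi(Y)$. The constant $n$ is optimal.}
\medskip

Applied twice, this gives $\Delta(K)\leq n^2\Delta(\partial K)$. We are not aware of
an earlier dimension-free bound. Our first main result answers the second question
exactly, and also gives the optimal reverse comparison. We write
\[\lambda_n=\frac{2n}{n+1}.\]

\begin{satz}\label{thm1}
If $K\subseteq\R^n$ is a convex body, $u\in\Sp$, and $\psi:\R\to\R$ is convex, then
\begin{equation}\label{main}
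\E\,\psi\big(\lambda_n^{-1}(X-\E X)\cdot u\big)\leq
\E\,\psi\big((Y-\E Y)\cdot u\big)\leq
\E\,\psi\big(2\,(X-\E X)\cdot u\big).
\end{equation}
For every $n\geq 2$, the factor $\lambda_n^{-1}$ cannot be increased and the factor
$2$ cannot be decreased.
\end{satz}

The centering cannot be omitted, because the centroids of $K$ and $\partial K$
differ in general. (Their largest possible distance in the plane was determined by
Nazarov, Ryabogin and Yaskin \cite{NRY}.) In the language of Koshevoy and Mosler
\cite{KM}, (\ref{main}) is a pair of inclusions between lift zonoids.

The first question is answered by our second result. Here $[x_0,\dots,x_k]$ denotes
the convex hull of $x_0,\dots,x_k$ and $V_k$ is $k$-dimensional volume.

\begin{satz}\label{thm2}
Every convex body $K\subseteq\R^n$ satisfies
\begin{equation}\label{dist}
\tfrac12\,\Delta(\partial K)\leq\Delta(K)\leq\lambda_n\,\Delta(\partial K).
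\end{equation}
More generally, for $1\leq k\leq n$, $r\geq 1$ and $N\geq 1$,
\begin{equation}\label{simpl}
2^{-kr}\leq\frac{\E\,V_k([X_0,\dots,X_k])^r}{\E\,V_k([Y_0,\dots,Y_k])^r}
\leq\lambda_n^{kr},\qquad
\frac12\leq\frac{\E\,w([X_0,\dots,X_N])}{\E\,w([Y_0,\dots,Y_N])}\leq\lambda_n.
\end{equation}
For $n\geq 3$, the constant $\lambda_n$ in (\ref{dist}) cannot be replaced by a
number smaller than $3n^2/((n+1)(2n+1))$.
\end{satz}

Thus the supremum of $\Delta(K)/\Delta(\partial K)$ over all bodies and dimensions
lies between $3/2$ and $2$. We do not determine its exact value.

In general, convex order of all marginals is weaker than convex order of the random
vectors themselves (see, e.g., \cite{Gueant}). In the plane, the left inequality of
(\ref{main}) nevertheless extends to all convex functions.

\begin{satz}\label{thm3}
Let $K\subseteq\R^2$ be a convex body and let $K^\sharp$ be the translate of
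$\frac34K$ whose centroid is that of $\partial K$. Then $K^\sharp\subseteq K$ and
\[\frac{1}{|K^\sharp|}\int_{K^\sharp}\varphi\,dx\leq
\frac{1}{\mathcal{H}^1(\partial K)}\int_{\partial K}\varphi\,d\mathcal{H}^1\]
for every convex $\varphi:\R^2\to\R$. The ratio $\frac34$ is optimal.
\end{satz}

We do not know whether Theorem \ref{thm3} holds for $n\geq 3$ with the ratio
$\lambda_n^{-1}$. For differences of two points, we can admit all convex functions
at the price of a larger constant. In particular, (\ref{ZT}) holds up to an absolute
constant in every norm.

\begin{satz}\label{thm4}
If $K\subseteq\R^n$ is a convex body and $\varphi:\R^n\to\R$ is convex, then
\[\E\,\varphi\big(\tfrac{1}{12}(X-X')\big)\leq\E\,\varphi(Y-Y').\]
\end{satz}

To prove Theorem \ref{thm1}, we write the boundary measure as a rotational average
of measures on the endpoints of parallel chords. In Section 3, this yields two
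inequalities for the centroid of a cap of $K$. In Section 4, we show that a
violation of (\ref{main}) would contradict them for one of two complementary caps.

\section{Background material}

This section collects the facts about convex bodies, concave functions and the
convex order that we need. General references are \cite{Schneider} and \cite{SS}.

We write $|A|$ for the volume of a set $A$ in its ambient space and $t_+$ for
$\max\{t,0\}$. Let $v\in\Sp$. For $y$ in the orthogonal projection $K|v^\perp$, let
$x_\pm(y)$ be the endpoints of the chord $K\cap(y+\R v)$. If $\nu$ is the outer unit
normal of $K$ and $g$ is a bounded Borel function, the area formula gives
\begin{equation}\label{cauchy}
\int_{\partial K}g\,|\nu\cdot v|\,d\Hm
=\int_{K|v^\perp}\big(g(x_+(y))+g(x_-(y))\big)\,dy.
\end{equation}
As in Cauchy's surface area formula, integration over $v\in\Sp$ replaces the weight
$|\nu\cdot v|$ by a positive constant. We also recall that the laws of $X$ and $Y$
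depend weakly continuously on $K$ (see \cite[Section 4.2]{Schneider}).

Let $D\subseteq\R^{n-1}$ be a convex body and let $f\geq0$ be concave on $D$.
\emph{Berwald's inequality} \cite{Berwald} for the exponents $1$ and $2$ reads
\begin{equation}\label{berwald}
\frac{1}{|D|}\int_Df^2\leq\lambda_n\Big(\frac{1}{|D|}\int_Df\Big)^2.
\end{equation}

We use the localization lemma of Lov\'asz and Simonovits \cite{LS} in the following
two forms (see also \cite{KLS}, and \cite{FG} for measures on a given convex body).

\begin{lem}\label{loc}
Let $g_1,g_2$ be continuous functions with positive integrals on a convex body
$D\subseteq\R^{n-1}$. Then there are $y_0,y_1\in D$ and a probability density
$\omega$ on $[0,1]$ such that
\[\int_0^1g_j\big((1-s)y_0+sy_1\big)\,\omega(s)\,ds>0,\qquad j=1,2.\]
One can require either that
\begin{enumerate}
\item[(i)] $\omega=\ell^{\,n-2}$ for an affine function $\ell\geq0$, or that
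\item[(ii)] $\omega(s)$ is proportional to $e^{\alpha s}$ for some $\alpha\in\R$.
\end{enumerate}
\end{lem}

If $Z$ has a log-concave density and $A$ is a closed, origin-symmetric convex set,
the dilation inequality of Lov\'asz--Simonovits \cite{LS} and Gu\'edon \cite{Guedon}
states that
\begin{equation}\label{dil}
\P(Z\notin tA)\leq\P(Z\notin A)^{(t+1)/2},\qquad t\geq1.
\end{equation}

For bounded real random variables, we write $\xi\preceq\zeta$ if
$\E\psi(\xi)\leq\E\psi(\zeta)$ for all convex $\psi$. When $\E\xi=\E\zeta$, this is
equivalent to $\E(\xi-b)_+\leq\E(\zeta-b)_+$ for all $b\in\R$.

Finally, let $u\in\Sp$, $\xi=X\cdot u$ and $h(K,u)=\max_{x\in K}x\cdot u$. For
$\tau<h(K,u)$, put
\begin{equation}\label{mrl}
m(\tau)=\frac{\E(\xi-\tau)_+}{\P(\xi>\tau)}
=\int_0^\infty\frac{\P(\xi>\tau+s)}{\P(\xi>\tau)}\,ds.
\end{equation}
This is the height above the level $\tau$ of the centroid of the cap
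$K\cap\{x\cdot u\geq\tau\}$. By the Brunn--Minkowski inequality, $\P(\xi>\tau)$ is
log-concave in $\tau$. Hence $m$ is \emph{non-increasing}.

\section{Centroids of caps}

In this section we compare $m(\tau)$ with the corresponding quantity for the
boundary. We call a pair $(p,q)$ of continuous functions on a compact convex set
\emph{admissible} if $p$ is concave, $q$ is convex, and $0\leq q\leq p$.

\begin{lem}\label{upper}
If $(p,q)$ is admissible on a convex body $D\subseteq\R^{n-1}$, then
\[|D|\int_D(p^2-q^2)\leq\lambda_n\int_D(p-q)\int_D(p+q).\]
\end{lem}

\pf{Proof} First let $(p,q)$ be admissible on $[0,1]$, and let $\E$ denote
integration against a density $\ell^{\,n-2}$ as in Lemma \ref{loc} (i). Define
\[Q(f,g)=\lambda_n\,\E f\,\E g-\E(fg),\qquad Q(f)=Q(f,f).\]
We claim that $Q(q)\leq Q(p)$. Apply (\ref{berwald}) on the body
$\{(s,z)\in[0,1]\times\R^{n-2}:\|z\|\leq\ell(s)\}$. Together with the
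Cauchy--Schwarz inequality, it shows that
\begin{equation}\label{Qpos}
Q(f,g)\geq0\quad\mbox{for all concave }f,g\geq0.
\end{equation}

By reflection, we may assume that $q(0)\leq q(1)$. Let $a$ be the affine function
that agrees with $q$ at $0$ and $1$. Then $q\leq a\leq p$. We construct an affine
function $b$ with
\[0\leq b\leq a,\qquad \E b=\E q,\qquad \E b^2\leq\E q^2.\]
If $\E q\leq q(0)$, take the constant $b=\E q$. Otherwise, take
$b=q(0)+\kappa(a-q(0))$, where $\kappa\in(0,1]$ is determined by $\E b=\E q$. The
convex function $q-b$ vanishes at $0$. So for some $s_0$ it is non-positive on
$[0,s_0]$ and non-negative on $(s_0,1]$. As $b$ is increasing,
\[\E q^2-\E b^2\geq2\,\E\big[(q-b)b\big]=2\,\E\big[(q-b)(b-b(s_0))\big]\geq0.\]
Thus $Q(q)\leq Q(b)$ in both cases. By (\ref{Qpos}),
\[Q(a)-Q(b)=Q(a-b,a+b)\geq0,\qquad Q(p)-Q(a)=Q(p-a,p+a)\geq0,\]
and the claim follows.

Now suppose that the lemma fails on $D$. If $\rho$ is slightly larger than
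$|D|^{-1}\int_D(p-q)$, then both
\[g_1=\rho-(p-q)\qquad\mbox{and}\qquad g_2=p^2-q^2-\lambda_n\rho\,(p+q)\]
have positive integrals. On the segment provided by Lemma \ref{loc} (i), we get
\[\E(p^2-q^2)>\lambda_n\rho\,\E(p+q)\geq\lambda_n\,\E(p-q)\,\E(p+q).\]
This says that $Q(q)>Q(p)$, contrary to the claim. \eop

In the reverse estimate, the size of the set $\{q>0\}$ has to be taken into account.

\begin{lem}\label{lower}
If $(p,q)$ is admissible on a convex body $D\subseteq\R^{n-1}$, then
\[\int_D(p-q)\int_D(p+q)\leq\big(|D|+|\{q>0\}|\big)\int_D(p^2-q^2).\]
\end{lem}

\pf{Proof} Suppose not. The set $\{q=0\}$ is convex, so its boundary has measure
zero. Hence the indicator of $\{q>0\}$ can be approximated in $L^1$ from above by
continuous functions. We therefore find a continuous
$\chi\geq\mathbf{1}_{\{q>0\}}$ and a number $A>0$ such that
\[\frac{\int_D(p+q)}{\int_D(1+\chi)}>A>\frac{\int_D(p^2-q^2)}{\int_D(p-q)}.\]
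Apply Lemma \ref{loc} (ii) to $g_1=p+q-A(1+\chi)$ and $g_2=A(p-q)-(p^2-q^2)$. We
obtain an admissible pair on $[0,1]$ and an exponential density for which
\[\E(p-q)\,\E(p+q)>\big(1+\P(q>0)\big)\,\E(p^2-q^2).\]
This contradicts Lemma \ref{oned}, which is proved in the Appendix. \eop

Averaging over directions turns these two lemmas into the estimate on which Theorem
\ref{thm1} rests.

\begin{prop}\label{caps}
Let $K\subseteq\R^n$ be an $n$-dimensional polytope, $u\in\Sp$, and
$\eta=Y\cdot u$. For every $\tau<h(K,u)$,
\begin{equation}\label{capineq}
\lambda_n^{-1}\,m(\tau)\,\P(\eta\geq\tau)\leq\E(\eta-\tau)_+
\leq2\,m(\tau)\,\P(\eta>\tau).
\end{equation}
\end{prop}

\pf{Proof} Put $t(x)=x\cdot u-\tau$ and $C=K\cap\{t\geq0\}$. Fix $v\in\Sp$ with
$u\cdot v\neq0$. For $y\in D=C|v^\perp$, let $p(y)$ and $q(y)$ be the maximum and
the minimum of $t$ on the chord $C\cap(y+\R v)$. The pair $(p,q)$ is admissible,
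$p>0$ in the interior of $D$, and the chord has length $(p-q)/|u\cdot v|$. By
Fubini's theorem,
\[\int_D(p^2-q^2)=2\,m(\tau)\int_D(p-q).\]
Lemmas \ref{upper} and \ref{lower} therefore give
\[2\lambda_n^{-1}m(\tau)\,|D|\leq\int_D(p+q)
\leq2\,m(\tau)\big(|D|+|\{q>0\}|\big).\]
By (\ref{cauchy}) for the body $C$, this is the same as
\[\frac{m(\tau)}{\lambda_n}\int_{\partial C}|\nu\cdot v|\,d\Hm
\leq\int_{\partial C}t\,|\nu\cdot v|\,d\Hm
\leq2\,m(\tau)\int_{\partial C\cap\{t>0\}}\!\!|\nu\cdot v|\,d\Hm.\]
Integration over $v$ removes the weights $|\nu\cdot v|$. Since
$\partial C\supseteq\partial K\cap\{t\geq0\}$ and
$\partial C\cap\{t>0\}=\partial K\cap\{t>0\}$, division by $\Hm(\partial K)$ yields
(\ref{capineq}). \eop

\section{Proof of the main results}

We begin with Theorem \ref{thm1}, derive Theorems \ref{thm2} and \ref{thm3} from it,
and finish with Theorem \ref{thm4}. The function (\ref{mrl}) is known in reliability
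theory as the mean residual life, and its use in comparing the spread of
distributions is classical (see \cite[Chapters 2 and 3]{SS}). The argument below
uses it in the directions $u$ and $-u$ at the same time.

\pf{Proof of Theorem \ref{thm1}} By continuity, it suffices to prove (\ref{main})
for polytopes. Let $\xi=X\cdot u$, $\eta=Y\cdot u$ and, for $\kappa>0$, put
$\zeta=\E\xi+\kappa(\eta-\E\eta)$. We have to show that $\xi\preceq\zeta$ for
$\kappa=\lambda_n$ and that $\zeta\preceq\xi$ for $\kappa=\frac12$. Since
$\E\xi=\E\zeta$,
\begin{equation}\label{G}
G(b):=\E(\xi-b)_+-\E(\zeta-b)_+=\E(b-\xi)_+-\E(b-\zeta)_+.
\end{equation}
In particular, $G$ is continuous and has compact support. Given $b$, define $\tau$
by $b=\E\xi+\kappa(\tau-\E\eta)$. Then $\E(\zeta-b)_+=\kappa\,\E(\eta-\tau)_+$. As
$\xi$ has no atoms, the left derivative of $G$ is
\[G'_-(b)=\P(\eta\geq\tau)-\P(\xi>b).\]
By (\ref{G}), the substitution $(u,b,\tau)\mapsto(-u,-b,-\tau)$ does not change the
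value of $G$. At a global extremum of $G$, we may therefore assume whichever of
$\tau\leq b$ and $b\leq\tau$ we prefer.

Let $\kappa=\lambda_n$ and suppose that $G$ has a positive maximum at $b$, where
$\tau\leq b$. Then $b<h(K,u)$ and $G'_-(b)\geq0$. The monotonicity of $m$ and the
left inequality of (\ref{capineq}) give
\[\E(\xi-b)_+=m(b)\,\P(\xi>b)\leq m(\tau)\,\P(\eta\geq\tau)
\leq\lambda_n\,\E(\eta-\tau)_+.\]
So $G(b)\leq0$, a contradiction. Hence $\xi\preceq\zeta$.

Let $\kappa=\frac12$ and suppose that $G$ has a negative minimum at $b$, where
$b\leq\tau$. Then $\tau<h(K,u)$ and $G'_-(b)\leq0$. The right inequality of
(\ref{capineq}) gives
\[\tfrac12\,\E(\eta-\tau)_+\leq m(\tau)\,\P(\eta>\tau)\leq m(b)\,\P(\xi>b)
=\E(\xi-b)_+.\]
So $G(b)\geq0$, again a contradiction. This proves (\ref{main}).

For the optimality of $\lambda_n^{-1}$, let $K$ be the convex hull of the unit ball
of $u^\perp$ and the point $\varepsilon u$. Then $\E\xi=\varepsilon/(n+1)$. The
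lateral surface has mean height $\varepsilon/n$, and its share of the surface area
tends to $\frac12$ as $\varepsilon\to0$. Thus $\E\eta/\E\xi\to\lambda_n^{-1}$. Both
$\xi$ and $\eta$ have essential infimum $0$. So if $c>0$ and
$c(\xi-\E\xi)\preceq\eta-\E\eta$, the test function $\psi(t)=(-t-\E\eta)_+$ shows
that $c\leq\E\eta/\E\xi$.

For the optimality of $2$, let $K=[0,1]^{n-1}\times[-\varepsilon,\varepsilon]$,
$u=e_n$ and $\psi(t)=|t|$. Here $\E|\xi|=\varepsilon/2$, whereas
$\E|\eta|/\varepsilon\to1$ as $\varepsilon\to0$. \eop

\pf{Proof of Theorem \ref{thm2}} The functionals in (\ref{simpl}) are translation
invariant, so we may center the points. Let $F$ be a $k$-dimensional subspace. As a
function of any one point $x_j$, the quantity $V_k([x_0,\dots,x_k]|F)^r$ is the
$r$th power of the absolute value of an affine function. By Theorem \ref{thm1}, its
expectation does not decrease if we replace the points $\lambda_n^{-1}(X_j-\E X)$,
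one at a time, by $Y_j-\E Y$, and these in turn by $2(X_j-\E X)$. Its average over
$F$ is a fixed positive multiple of $V_k([x_0,\dots,x_k])^r$, which is homogeneous
of degree $kr$. This proves the first part of (\ref{simpl}), and (\ref{dist}) is the
case $k=r=1$. For the second part, argue in the same way with $\max_jx_j\cdot u$ and
average over $u\in\Sp$.

For the last statement, we use elongated bodies, as Shen does in \cite{Shen}. Let
$n\geq3$ and
\[K_\varepsilon=\Big\{(s,\varepsilon y,\varepsilon^2z):\ y\in[0,\infty)^{n-2},\
s+\sum_i y_i\leq1,\ 0\leq z\leq s\Big\}.\]
The facets $z=0$ and $z=s$ have area of order $\varepsilon^{n-2}$, while all other
facets have area $O(\varepsilon^{n-1})$. As $\varepsilon\to0$, the points $X$ and
$Y$ therefore converge in law to points of $[0,1]e_1$ with densities proportional to
$s(1-s)^{n-2}$ and $(1-s)^{n-2}$. The corresponding tail functions are
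$(1-s)^{n-1}(1+(n-1)s)$ and $(1-s)^{n-1}$. A law with tail function $S$ has mean
distance $2\int S(1-S)$. Hence
\[\Delta(K_\varepsilon)\to\frac{6n(n-1)}{(n+1)(2n-1)(2n+1)},\qquad
\Delta(\partial K_\varepsilon)\to\frac{2(n-1)}{n(2n-1)},\]
and the quotient of these limits is $3n^2/((n+1)(2n+1))$. \eop

\pf{Proof of Theorem \ref{thm3}} The point $X^\sharp=\E Y+\frac34(X-\E X)$ is
uniformly distributed in $K^\sharp$. By Theorem \ref{thm1}, every affine function
$\ell$ satisfies
\begin{equation}\label{ridge}
\E\,\ell(X^\sharp)=\E\,\ell(Y)\qquad\mbox{and}\qquad
\E\,\ell(X^\sharp)_+\leq\E\,\ell(Y)_+.
\end{equation}
Taking functions $\ell$ that are non-positive on $K$, we see that
$K^\sharp\subseteq K$.

To prove the inequality, we may assume that $K$ is a polygon. Let
$P\subseteq\partial K$ be a finite set containing its vertices. Let $\varphi_P$ be
the function on $K$ whose graph is the lower convex hull of the points
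$(x,\varphi(x))$, $x\in P$. Then $\varphi\leq\varphi_P$, and on $\partial K$ the
function $\varphi_P$ interpolates $\varphi$ linearly between consecutive points of
$P$. The maximal regions on which $\varphi_P$ is affine are polygons with vertices
in $P$. They are thus separated by non-crossing chords of $K$, and the gradient of
$\varphi_P$ has a constant jump along each of these chords. It follows that
\[\varphi_P=\ell_0+\sum_{j\geq 1}(\ell_j)_+\quad\mbox{on }K,\]
where $\ell_0$ is affine and $\ell_j$ is an affine function vanishing on the $j$th
chord. By (\ref{ridge}),
$\E\varphi(X^\sharp)\leq\E\varphi_P(X^\sharp)\leq\E\varphi_P(Y)$. The right side
tends to $\E\varphi(Y)$ as the mesh of $P$ tends to zero. The optimality of
$\frac34$ is part of Theorem \ref{thm1}. \eop

\pf{Proof of Theorem \ref{thm4}} Both $Z=X-X'$ and $Y-Y'$ have symmetric laws. We
may therefore assume that $\varphi$ is even and $\varphi(0)=0$, so that
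$\varphi\geq0$.

For $v\in\Sp$, choose $y$ uniformly in $K|v^\perp$. Let $M_v$ be a uniform point of
the chord $K\cap(y+\R v)$, and let $Y_v$ be one of its endpoints, each chosen with
probability $\frac12$. The density of $X$ with respect to the law of $M_v$ is the
chord length divided by its mean. By (\ref{berwald}), the second moment of this
density is at most $2$. Let $M'_{v'}$ and $Y'_{v'}$ be defined independently for a
second direction $v'$.

For $s>0$, put $A=\{\varphi\leq s\}$. Since $Z$ has a log-concave density,
(\ref{dil}) and the Cauchy--Schwarz inequality yield
\[\P(Z\notin3A)\leq\P(Z\notin A)^2\leq4\,\P(M_v-M'_{v'}\notin A).\]
We integrate over $s$ and apply the Hermite--Hadamard inequality on both chords to
obtain
\[\E\varphi(Z/12)\leq\tfrac14\,\E\varphi(Z/3)\leq\E\varphi(M_v-M'_{v'})
\leq\E\varphi(Y_v-Y'_{v'}).\]
By (\ref{cauchy}), the law of $Y$ is the mixture of the laws of $Y_v$ with a density
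on $\Sp$ proportional to the $(n-1)$-volume of $K|v^\perp$. Averaging over $v$ and
$v'$ with this density completes the proof. \eop

\section{Appendix}

It remains to prove the one-dimensional inequality used in Lemma \ref{lower}. We
need a variance estimate first.

\begin{lem}\label{var}
If $s\in[0,1]$ has a density proportional to $e^{\alpha s}$ and mean $N$, then
$\mathrm{Var}\,s\leq\frac13N(1-N)$. Equivalently,
$\E\,s(1-s)\geq\frac23N(1-N)$.
\end{lem}

\pf{Proof} For $\alpha=0$ there is equality. Otherwise, put $x=\alpha/2$ and
$L=\coth x-1/x$. Then $N=(1+L)/2$ and
$\mathrm{Var}\,s=dN/d\alpha=(1-L^2-2L/x)/4$. The claim becomes
$x\coth x+x^2/\sinh^2x\geq2$. It holds because
\[x\sinh x\cosh x+x^2-2\sinh^2x
=\sum_{j\geq3}\Big(\frac j2-1\Big)\frac{(2x)^{2j}}{(2j)!}\geq0.\]
\eop

\begin{lem}\label{oned}
Let $[0,1]$ carry a probability density proportional to $e^{\alpha s}$. If $(p,q)$
is admissible on $[0,1]$ and $\theta=\P(q>0)$, then
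\begin{equation}\label{goal}
(\E p)^2-(\E q)^2\leq(1+\theta)\,(\E p^2-\E q^2).
\end{equation}
\end{lem}

\pf{Proof} If $p=q$, there is nothing to prove. Otherwise, (\ref{goal}) can be
written as
\begin{equation}\label{goal2}
\E p+\E q\leq(1+\theta)H(p,q),\qquad H(p,q)=\frac{\E(p^2-q^2)}{\E(p-q)}.
\end{equation}
If $c=\min q>0$, then $\theta=1$, and subtracting $c$ from $p$ and $q$ lowers both
$\E p+\E q$ and $H$ by $2c$. So (\ref{goal2}) for the new pair implies it for the
old one. We may thus assume that $\min q=0$ and, by reflection, that
$q(0)\leq q(1)$.

\smallskip
\emph{Step 1: Reduction to affine $p$.} If $a=\E p\geq q(1)$, then $q\leq a$. Hence
$\E q^2\leq a\,\E q$ and $\E q\leq\theta a$. As $\E p^2\geq a^2$, the right side of
(\ref{goal}) exceeds the left by at least $(\theta a-\E q)(a-\E q)\geq0$.

Now let $\E p<q(1)$, and let $b$ be the increasing affine function with $b(1)=q(1)$
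and $\E b=\E p$. Since $p$ lies above the chord of $q$, so does $b$. The concave
function $p-b$ is non-negative at $1$. So for some $s_0$ it is non-positive on
$[0,s_0)$ and non-negative on $[s_0,1]$, and
$\E p^2-\E b^2\geq2\,\E[(p-b)(b-b(s_0))]\geq0$. We may therefore replace $p$ by $b$.

\smallskip
\emph{Step 2: Reduction to a ramp function $q$.} Let $s_1$ be the first zero of $q$,
$J=[0,s_1)$, and $q_1=q-q\mathbf{1}_J$. We have $H(p,q)\geq p(0)$, because
$p+q\geq p(0)$. On $J$ we have $q\leq q(0)\leq p(0)$, so
$\E(q^2\mathbf{1}_J)\leq p(0)\,\E(q\mathbf{1}_J)$. It follows that
\[H(p,q_1)\leq H(p,q)\qquad\mbox{and}\qquad \E q\leq\E q_1+\P(J)\,H(p,q).\]
Since $\theta=\P(q_1>0)+\P(J)$, it suffices to prove (\ref{goal2}) for $(p,q_1)$.

Next, choose $s_2\in[0,1)$ such that $q_2(s)=q(1)(s-s_2)_+/(1-s_2)$ has the same
mean as $q_1$. By convexity, such an $s_2$ exists and is not smaller than the last
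zero of $q_1$. Thus $\P(q_2>0)\leq\P(q_1>0)$, and $q_2\leq p$. The function
$q_1-q_2$ is non-negative on $[0,s_2]$, convex on $[s_2,1]$, and zero at $1$. So it
is first non-negative and then non-positive. As $q_1+q_2$ is non-decreasing,
$\E q_1^2\leq\E q_2^2$. Hence it suffices to prove (\ref{goal}) for $(p,q_2)$.

\smallskip
\emph{Step 3: An explicit lower bound.} If $p(s_2)=0$, then $p=q_2$. Otherwise, we
change the variable affinely and rescale both functions, so that they are defined on
an interval $[-l,1]$, $l\geq0$, by
\[p(s)=1+\beta s\geq0,\qquad q(s)=(1+\beta)s_+,\qquad\beta\geq0.\]
We normalize the weight $\omega(s)=\omega_0e^{\alpha s}$ (with a new $\alpha$) by
$\int_0^1\omega=1$. By continuity, we may assume that $l>0$ and $\alpha\neq0$. Put
\[N=\int_0^1s\,\omega,\quad R=1-N,\quad C=\int_0^1s(1-s)\,\omega,\quad
M=\int_{-l}^0\omega,\quad T=\int_{-l}^0|s|\,\omega.\]
The mean of $p$ over $[-l,0]$ is $\mu=1-\beta T/M\in[0,1]$, and
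$\int_{-l}^0p^2\omega\geq\mu^2M$. After multiplication by $(M+1)^2$, the right side
of (\ref{goal}) minus the left side is therefore at least
\begin{align*}
F&=(M+2)\big(\mu^2M+R+(1+2\beta)C\big)-(\mu M+R)\big(\mu M+1+(1+2\beta)N\big)\\
&=M\big(R+C-2\mu(1-\mu)\big)+R^2+2C+2\beta\big((M+2)C-N(\mu M+R)\big).
\end{align*}
By Lemma \ref{var}, $C\geq\frac23NR$. Using this and $\beta=(1-\mu)M/T$ in the last
term, we get
\begin{equation}\label{F}
F\geq M\big(R+C-2\mu(1-\mu)\big)+R^2+2C
-2(1-\mu)\big(\mu-\tfrac23R\big)_+\frac{NM^2}{T}.
\end{equation}

\smallskip
\emph{Step 4: The case $\alpha<0$.} Here $R\geq\frac12$, so $R+C\geq\frac23$ and
$R^2+2C\geq\frac7{12}$. With $a=-\alpha$, integration gives
$\omega_0=a+\omega(1)$ and $aN=1-\omega(1)$. Hence $a\leq\omega_0$ and
$N\omega_0\leq1$. Put $z=e^{al}-1=aM/\omega_0\leq M$. The standard inequality
$(1+z)\log(1+z)-z\geq z^2/(2+\frac23z)$ yields
\[\frac{NM^2}{T}=\frac{N\omega_0\,z^2}{(1+z)\log(1+z)-z}\leq2+\tfrac23M.\]
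Inserting this in (\ref{F}), we find
\[F\geq M\Big(\tfrac23-(1-\mu)\big(2\mu+\tfrac43(\mu-\tfrac13)_+\big)\Big)
+\tfrac7{12}-4(1-\mu)\big(\mu-\tfrac13\big)_+.\]
The two subtracted functions of $\mu$ have maxima $\frac{169}{270}<\frac23$ and
$\frac49<\frac7{12}$. So $F\geq0$.

\smallskip
\emph{Step 5: The case $\alpha>0$.} Now $\omega\leq\omega_0$ on $[-l,0]$, which
gives $T\geq M^2/(2\omega_0)$. Moreover, $M\leq\omega_0/\alpha$. By Lemma \ref{var},
$dN/d\alpha\leq\frac1{12}$, so $\frac12-R\leq\alpha/12$. Maximizing over $\mu$ in
each subtracted term of (\ref{F}), we obtain
\[F\geq R^2+\tfrac43NR-\omega_0\Big(\tfrac1{12}+N\big(1-\tfrac23R\big)^2\Big).\]
With $E=e^\alpha-1-\alpha$, we have $\omega_0=\alpha/(E+\alpha)$ and
$R=E/(\alpha(E+\alpha))$. From $6E\geq3\alpha^2+\alpha^3$ it follows that
$6E^2\geq\alpha^3(E+\alpha)$, that is, $\omega_0\leq6R^2$. Since
$R(1-\frac23R)^2\leq\frac29$ on $[0,1]$, we conclude that
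$F\geq\frac12R^2\geq0$. \eop

\end{document}
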